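\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\wts}{\widetilde{S}}
\newcommand{\Ell}{\mathcal{E}\!ll}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Elliptic genera of moduli spaces of sheaves of dimension 1 on $\mathbb{P}^2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract.}
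Let $M(d,\chi)$ be the moduli space of stable sheaves of dimension 1 on $\p^2$ with degree $d$ and Euler characteristic $\chi$ prime to $d$. Its Betti numbers are known to be independent of $\chi$, whereas its cohomology ring is not. We prove that its complex elliptic genus is independent of $\chi$ whenever $d$ is a prime or twice a prime. For arbitrary $d$ we prove that the elliptic genus depends on $\chi$ only through Dirichlet characters of conductor at most $d/3$. Both results hold equivariantly and relatively over the linear system. They follow from a blow-up equation for elliptic classes of moduli spaces of sheaves of dimension 1 on toric del Pezzo surfaces.
\end{flushleft}

\section{Introduction.}

The moduli spaces of semistable sheaves of dimension 1 on $\p^2$ were introduced by Le Potier \cite{lp}. Let $H$ be the class of a line, and write $M(d,\chi)$ for the space of sheaves with first Chern class $dH$ and Euler characteristic $\chi$. We always assume $\gcd(d,\chi)=1$. Then $M(d,\chi)$ is a smooth projective variety of dimension $d^2+1$, and taking supports gives a morphism $\pi:M(d,\chi)\to|dH|$.

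A basic question is which invariants of $M(d,\chi)$ depend on $\chi$. Following a prediction of Maulik on Euler numbers, Yuan \cite{yuan} found that $M(5,1)$ and $M(5,2)$ have the same class in the Grothendieck ring of varieties. The Betti numbers are now known to be independent of $\chi$ for all $d$, by Bousseau \cite{bou} and by Maulik and Shen \cite{ms}. The second paper also treats the perverse and Hodge filtrations. See \cite{yuan2,cow} for extensions and \cite{zhao} for the Chern filtration. On the other hand, if $\chi\not\equiv\pm\chi'$ (mod $d$), then $M(d,\chi)$ and $M(d,\chi')$ are not isomorphic \cite{woolf}, and they have different cohomology rings \cite{lmp}.

In this paper we study the question for Chern numbers. The results above control only those which come from the $\chi_y$-genus. We consider the elliptic genus, a much finer invariant. Fix $q\in\bc$ with $|q|<1$ and put
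\[\theta(x):=(e^{x/2}-e^{-x/2})\prod_{n\geq1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}.\]
Fix also $z\in\bc$ with $\theta(z)\neq0$. The \emph{elliptic class} of a smooth variety $X$ with Chern roots $x_i$ is
\begin{equation}\label{ell}
\Ell(X):=\prod_i x_i\,\frac{\theta(x_i+z)}{\theta(x_i)}.
\end{equation}
The \emph{complex elliptic genus} of Krichever and H\"ohn is, up to normalization, the function $\int_X e^{\kappa c_1(X)}\Ell(X)$ of $(\kappa,z,q)$. At $\kappa=q=0$ it is the $\chi_y$-genus, which for $M(d,\chi)$ is the Poincar\'e polynomial. It is determined neither by the Hodge numbers nor by the class in the Grothendieck ring. For instance, it detects $c_1^3$ of a threefold, and so distinguishes $\p^1\times\p^2$ from the blow-up of $\p^3$ at a point.

Let $T$ be the torus of $\p^2$, and write $\Ell^T$ for the $T$-equivariant elliptic class.

\begin{thm}[\textbf{Theorem \ref{main}}]\label{A}
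Let $d$ be a prime, or twice a prime, or one of $8,9,12,16,18$. Then $\pi_*\Ell^T(M(d,\chi))$ is independent of $\chi$. In particular all the spaces $M(d,\chi)$ have the same complex elliptic genus.
\end{thm}

Thus for an odd prime $d$ we get $(d-1)/2$ manifolds, no two of them homotopy equivalent, which share one elliptic genus. By a theorem of Totaro this has a geometric meaning.

\begin{coro}[\textbf{Corollary \ref{flop}}]
For $d$ as in Theorem \ref{A}, the class $[M(d,\chi)]-[M(d,\chi')]$ in the rational complex cobordism ring lies in the ideal generated by differences of manifolds related by a classical flop.
\end{coro}

Theorem \ref{A} is a consequence of the following statement for all degrees.

\begin{thm}[\textbf{Theorem \ref{cond}}]\label{B}
For every $d\geq1$, expand the function $\chi\mapsto\pi_*\Ell^T(M(d,\chi))$ on $(\bz/d)^*$ in Dirichlet characters. Every nontrivial character which occurs is even and has conductor at most $d/3$.
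\end{thm}

The elliptic genus is invariant under $K$-equivalence. This cannot be used directly, because twisting by line bundles on $\p^2$ changes $\chi$ only by multiples of $d$. However, on the blow-up of $\p^2$ at a point, with exceptional curve $E$, a sheaf of class $dH-jE$ can be twisted so as to change $\chi$ by $\gcd(d,j)$. Our main tool expresses the elliptic class for $dH$ by those for $dH-jE$ with $j\geq1$. For a toric del Pezzo surface $S$, let $e_S(\beta,\chi)$ be the push-forward to $|\beta|$ of the equivariant elliptic class of the moduli space of sheaves of class $(\beta,\chi)$; see Section 3.

\begin{thm}[\textbf{Theorem \ref{blow}}]\label{C}
Let $x\in S$ be a $T$-fixed point such that the blow-up $\wts$ of $S$ at $x$ is a del Pezzo surface. Let $\eta_x$ be the equivariant hyperplane class on $|\beta|$ given by evaluation at $x$, and let $\iota_j:|\beta-jE|\to|\beta|$ be the inclusion. Then
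\[\theta(\eta_x)\,e_S(\beta,\chi)=\sum_{j\geq1}(-1)^{j-1}\theta(\eta_x+jz)\,\iota_{j*}e_{\wts}(\beta-jE,\chi).\]
\end{thm}

\begin{rem}
We expect Theorem \ref{A} to hold for every $d$, but we do not prove this. The first degree left open is $d=15$, and it is the only one below $20$. Remark \ref{limit} explains where the method stops.
\end{rem}

\begin{rem}
The proof uses neither the decomposition theorem nor $p$-adic integration. At $q=0$ it gives a new proof of the equality of Betti numbers for the degrees in Theorem \ref{A}. Several ingredients are due to others. The invariance of the elliptic class under $K$-equivalence is due to Borisov--Libgober \cite{bl} and Wang \cite{wang}. The description of sheaves on a blow-up by quotients of the fiber of a sheaf follows Nakajima--Yoshioka \cite{ny}, who treat positive rank. The theta function identity which we use is known in the theory of elliptic Ruijsenaars operators \cite{kn,ns}. Related identities were interpreted by wall-crossing in \cite{os,liu}. Zero-dimensional quotients of the universal sheaf and a determinantal identity also appear, for a different purpose, in Zhao's proof of $P=C$ \cite{zhao}.
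\end{rem}

The paper is organized as follows. In Section 2 we study the space of simple sheaves of dimension 1 and its projective open subsets. The class $e_S(\beta,\chi)$ is defined in Section 3. In Section 4 we identify the Grassmannians of quotients of the universal sheaf at a point with moduli spaces on the blow-up. Theorem \ref{C} is proved in Section 5, and Theorems \ref{A} and \ref{B} in Section 6. Appendix A contains a proof of the theta function identity.

\section{Simple sheaves of dimension 1.}

We work over $\bc$. From now on $S$ is a smooth toric del Pezzo surface with torus $T$. In particular $-K_S$ is very ample. For $0\neq\beta\in\Pic S$, let $k(\beta)$ be the largest integer dividing $\beta$. The intersection form is unimodular, so
\begin{equation}\label{div}
\beta\cdot\Pic S=k(\beta)\bz.
\end{equation}

A pure sheaf of dimension 1 is the cokernel of an injective map between two vector bundles of equal rank. Its \emph{support} is the divisor of the determinant of this map. Let $\Sigma(\beta,\chi)$ be the algebraic space of simple pure sheaves of dimension 1 with first Chern class $\beta$ and Euler characteristic $\chi$ (see \cite{ak}). The torus acts on it, and the support morphism $\pi:\Sigma(\beta,\chi)\to|\beta|$ is equivariant. Let $J(\beta,\chi)\subset\Sigma(\beta,\chi)$ be the open subspace of sheaves with integral support. It is the relative compactified Jacobian of the family of integral curves in $|\beta|$.

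\begin{lemma}\label{simple}
$\Sigma(\beta,\chi)$ is smooth of pure dimension $\beta^2+1$, and $J(\beta,\chi)$ is dense in it. It is nonempty if and only if $|\beta|$ contains an integral curve, and in that case it is irreducible.
\end{lemma}

\begin{proof}
Let $G\in\Sigma(\beta,\chi)$. Choose a smooth curve $D\in|-K_S|$ which is not a component of the support of $G$. Then $D$ has genus 1, and we have an exact sequence
\begin{equation}\label{res}
0\to G\otimes K_S\to G\to G|_D\to0,
\end{equation}
where $G|_D$ has length $w:=-K_S\cdot\beta>0$. A nonzero map $G\to G\otimes K_S$ would give a nonzero endomorphism of $G$ which is not surjective. Hence $\Ext^2(G,G)=0$ by Serre duality. Since $\chi(G,G)=-\beta^2$, the space $\Sigma(\beta,\chi)$ is smooth of dimension $\beta^2+1$ at $G$.

Let $\mathfrak U$ be the stack of those sheaves in $\Sigma(\beta,\chi)$ whose support does not contain $D$. Let $\mathfrak C$ be the smooth stack of sheaves of length $w$ on $D$, and consider
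\[\mathfrak C\to\mathrm{Sym}^wD\to\Pic^wD.\]
The first map is flat, since it is \'etale locally modelled on the characteristic polynomial of a matrix. The composition is smooth, since translations of $D$ act transitively on $\Pic^wD$. Let $\mathfrak C_0$ be its fiber over $\mo_D(\beta)$. This is a smooth substack of codimension 1, flat over $|\mo_D(\beta)|\simeq\p^{w-1}$.

Restriction to $D$ gives a morphism $\mathfrak U\to\mathfrak C_0$. As a map to $\mathfrak C$ it has differential
\[\Ext^1_S(G,G)\to\Ext^1_S(G,G|_D)=\Ext^1_D(G|_D,G|_D).\]
By (\ref{res}) the cokernel embeds in $\Ext^2(G,G\otimes K_S)=\Hom(G,G)^{\vee}=\bc$. Therefore $\mathfrak U\to\mathfrak C_0$ is smooth, and $\mathfrak U\to|\mo_D(\beta)|$ is open.

There are finitely many ways to write $\beta=\beta_1+\beta_2$ with $\beta_i$ effective and nonzero. For each of them $|\mo_D(\beta_1)|\times|\mo_D(\beta_2)|$ has dimension $w-2$, because $D\cdot\beta_i>0$. So the sheaves with non-integral support map into a proper closed subset of $|\mo_D(\beta)|$. This proves that $J(\beta,\chi)$ is dense.

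Finally, $J(\beta,\chi)$ is proper over the open set of integral curves in $|\beta|$. Its fibers are nonempty and irreducible of constant dimension by \cite{aik}. The last assertion follows.
\end{proof}

\begin{defn}
A \emph{model} of $\Sigma(\beta,\chi)$ is a nonempty $T$-invariant open subspace $X\subset\Sigma(\beta,\chi)$ which is a projective variety, and such that $K_X\cdot\Gamma=0$ for every curve $\Gamma\subset X$ contracted by $\pi$.
\end{defn}

Let $L$ be an ample divisor with $\gcd(L\cdot\beta,\chi)=1$. Let $M=M_L(\beta,\chi)$ be the projective moduli space of $L$-semistable sheaves of class $(\beta,\chi)$. All these sheaves are stable, so $M$ is open in $\Sigma(\beta,\chi)$. It contains $J(\beta,\chi)$.

There is a universal sheaf $\mathcal F$ on $M\times S$ by \cite[Theorem 4.6.5]{hl}. Its construction from the Quot scheme is $T$-equivariant once we linearize $L$. Since $\mathcal F$ is flat over $M$ with pure fibers, the evaluation map of a large twist of $\mathcal F$ gives an equivariant resolution
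\begin{equation}\label{univ}
0\to\mathcal B\xrightarrow{\ u\ }\mathcal A\to\mathcal F\to0
\end{equation}
by vector bundles of the same rank $r$. The divisor of $\det u$ is the pull-back of the universal curve in $|\beta|\times S$. Hence, equivariantly,
\begin{equation}\label{det}
\det\mathcal A\otimes(\det\mathcal B)^{-1}\simeq\pi^*\mo_{|\beta|}(1)\boxtimes\mo_S(\beta).
\end{equation}
We write $\eta$ for the non-equivariant hyperplane class of $|\beta|$ and for its pull-backs.

\begin{lemma}\label{model}
Assume that $|\beta|$ contains an integral curve. Then $M_L(\beta,\chi)$ is a model of $\Sigma(\beta,\chi)$, and $c_1(M)=(-K_S\cdot\beta)\eta$. Every class in $(\bz/k(\beta))^*$ has a representative $\chi$ for which such an $L$ exists.
\end{lemma}

\begin{proof}
We have $\ch(\mathcal F)^{\vee}\ch(\mathcal F)=-(\beta+\eta)^2$ up to terms of codimension at least 4. The tangent bundle of $M$ has the class $\mo_M-R\mathrm{pr}_{M*}R\mathcal Hom(\mathcal F,\mathcal F)$. By Grothendieck--Riemann--Roch,
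\[c_1(M)=\mathrm{pr}_{M*}\big(-\tfrac12K_S\cdot(\beta+\eta)^2\big)=(-K_S\cdot\beta)\eta.\]
So $M$ is a model.

For the last assertion take a representative $\chi>0$. By (\ref{div}) there is a divisor $L_0$ with $L_0\cdot\beta=k(\beta)$. Then $L=L_0-n\chi K_S$ has the required properties for $n\gg0$.
\end{proof}

\section{The elliptic class.}

For a $T$-variety $Y$ put $\widehat H_T(Y):=\prod_iH^{2i}_T(Y,\bc)$. If $Y$ is smooth, then (\ref{ell}) with equivariant Chern roots defines $\Ell^T(Y)\in\widehat H_T(Y)$.

We use the following change of variables formula (\cite[Section 3]{bl}, \cite{wang}). Let $\mu:Z\to X$ be a birational morphism of smooth projective varieties, and assume that $K_{Z/X}=\sum a_iD_i$ has simple normal crossing support. Then for general $z$,
\begin{equation}\label{change}
\mu_*\Big(\Ell(Z)\prod_i\frac{\theta(D_i+(a_i+1)z)\,\theta(z)}{\theta(D_i+z)\,\theta((a_i+1)z)}\Big)=\Ell(X).
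\end{equation}
The next lemma is a standard consequence.

\begin{lemma}\label{keq}
Let $\pi:X\to P$ and $\pi':X'\to P$ be equivariant morphisms of smooth projective $T$-varieties. Assume that $K_X$ and $K_{X'}$ are numerically trivial over $P$, and that there is an equivariant birational map $X\dashrightarrow X'$ over $P$. Then $\pi_*\Ell^T(X)=\pi'_*\Ell^T(X')$.
\end{lemma}

\begin{proof}
We first ignore the torus. Take a common resolution $\mu:Z\to X$, $\mu':Z\to X'$ whose exceptional divisors have simple normal crossings. The divisor $\Delta:=K_{Z/X'}-K_{Z/X}$ is linearly equivalent to $\mu^*K_X-\mu'^*K_{X'}$, so it is numerically trivial over $P$. Moreover $\mu_*\Delta$ and $-\mu'_*\Delta$ are effective. By the negativity lemma \cite[Lemma 3.39]{km}, both $\Delta$ and $-\Delta$ are effective. Thus $K_{Z/X}=K_{Z/X'}$. Formula (\ref{change}) now gives $\pi_*\Ell(X)=\pi'_*\Ell(X')$ for general $z$, and hence for all $z$.

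For the equivariant statement, apply this to the smooth projective varieties $Y_n:=Y\times^T(\bc^{n+1}-\{0\})^2$, for $Y=X,X',P$. The class $\Ell(X_n)$ is the image of $\Ell^T(X)$ multiplied by the invertible class $\Ell(\p^n\times\p^n)$, and similarly for $X'$. Letting $n\to\infty$ we get the lemma.
\end{proof}

\begin{defn}
Let $\beta\neq0$ and $\chi\in(\bz/k(\beta))^*$. If $|\beta|$ contains an integral curve, choose a representative of $\chi$ and a model $X$ of $\Sigma(\beta,\chi)$, as we may by Lemma \ref{model}. Define
\[e_S(\beta,\chi):=\pi_*\Ell^T(X)\in\widehat H_T(|\beta|).\]
If $|\beta|$ contains no integral curve, put $e_S(\beta,\chi):=0$.
\end{defn}

\begin{prop}\label{well}
\begin{enumerate}
\item $e_S(\beta,\chi)$ does not depend on the choices, and $e_S(\beta,-\chi)=e_S(\beta,\chi)$.
\item Let $b:\wts\to S$ be the blow-up of a $T$-fixed point, with $\wts$ del Pezzo, and let $\beta$ be ample on $S$. Then $e_{\wts}(b^*\beta,\chi)=e_S(\beta,\chi)$ under the identification $|b^*\beta|=|\beta|$.
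\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{simple}, every model is birational to $J(\beta,\chi)$. Tensoring with a line bundle $N$ on $S$ gives $J(\beta,\chi)\simeq J(\beta,\chi+N\cdot\beta)$. The functor $\mathcal Ext^1(-,K_S)$ gives $J(\beta,\chi)\simeq J(\beta,-\chi)$. These isomorphisms are equivariant and preserve supports. So (1) follows from (\ref{div}) and Lemma \ref{keq}.

In (2), the general member of $|\beta|$ is integral and misses the blown-up point. The two compactified Jacobians agree over the invariant open set of such curves, and Lemma \ref{keq} applies again.
\end{proof}

In particular $e_{\p^2}(dH,\chi)=\pi_*\Ell^T(M(d,\chi))$.

\section{Quotients supported at a point.}

Let $x\in S$ be a $T$-fixed point such that the blow-up $b:\wts\to S$ at $x$ is a del Pezzo surface. Let $E$ be the exceptional curve. We write $\beta-jE$ for $b^*\beta-jE$. Push-forward of divisors gives a linear embedding $\iota_j:|\beta-jE|\to|\beta|$.

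Let $M=M_L(\beta,\chi)$ be as in Section 2, and let $u_x:\mathcal B_x\to\mathcal A_x$ be the restriction of $u$ to $M\times\{x\}$. For $j\geq1$ let $\rho:\mathrm{Gr}_j\to M$ be the Grassmann bundle of rank $j$ quotients of $\mathcal A_x$, with tautological sequence
\[0\to\mathcal R\to\rho^*\mathcal A_x\to\mathcal Q\to0.\]
Define $X_j\subset\mathrm{Gr}_j$ to be the zero scheme of the composition $\rho^*\mathcal B_x\to\mathcal Q$. It is a projective $T$-scheme, empty for $j>r$. Its points are the pairs $(F,Q)$, where $F\in M$ and $Q$ is a $j$-dimensional quotient of $F\otimes\mo_x$.

\begin{lemma}\label{van}
For every $F\in M$ we have $\Hom(F\otimes\km_x,F\otimes K_S)=0$.
\end{lemma}

\begin{proof}
Let $\varphi:F\otimes\km_x\to F\otimes K_S$, and put $V:=H^0(\km_x\otimes K_S^{-1})=H^0(\wts,-K_{\wts})$. Each $s\in V$ gives a map $F\otimes K_S\to F\otimes\km_x$. Since $F$ is simple, $\varphi\circ s=c(s)\cdot\mathrm{id}$ for a linear form $c$ on $V$.

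Suppose $c\neq0$. Then $\varphi$ is surjective. At the generic point of a component $\Gamma$ of the support, the source and the target of $\varphi$ have the same finite length, so $\varphi$ is bijective there. Hence every $s\in\ker c$ vanishes along $\Gamma$. But $-K_{\wts}$ is very ample, so the sections in a hyperplane of $V$ have at most one common zero on $S-\{x\}$. This is a contradiction.

Thus $c=0$. Choose $s\in V$ which vanishes on no component of the support. Then $\varphi\circ s=0$ shows that the image of $\varphi$ has dimension 0. Since $F$ is pure, $\varphi=0$.
\end{proof}

\begin{lemma}\label{trans}
The section of $\mathcal Hom(\rho^*\mathcal B_x,\mathcal Q)$ defining $X_j$ is transverse to the zero section. Hence $X_j$ is smooth of pure dimension $\beta^2+1-j^2$, and $c_1(X_j)=(-K_S\cdot\beta-j)\eta$.
\end{lemma}

\begin{proof}
Let $(F,Q)\in X_j$. Write $0\to B\to A\to F\to0$ for the fiber of (\ref{univ}), and put $R:=\ker(A_x\to Q)$. Along the fiber of $\rho$, the derivative of the section is the map $\Hom(R,Q)\to\Hom(B_x,Q)$ given by composition with $u_x:B_x\to R$. Its cokernel is $\Hom(\ker u_x,Q)$. Since $Q$ is a quotient of $\coker u_x$, it is enough to show that the derivative of $u_x$,
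\begin{equation}\label{der}
T_FM=\Ext^1(F,F)\to\Hom(\ker u_x,\coker u_x),
\end{equation}
is surjective.

The object $R\mathcal Hom(F,F)$ is represented by the complex
\[\mathcal H=[\mathcal Hom(A,B)\to\mathcal End(B)\oplus\mathcal End(A)\to\mathcal Hom(B,A)]\]
in degrees $-1,0,1$. The target of (\ref{der}) is $H^1(\mathcal H\otimes\mo_x)$. Near $x$, a first order deformation of $F$ is given by a deformation of $u$, whose class in $\mathcal Ext^1(F,F)$ is the local Kodaira--Spencer class. So (\ref{der}) is, up to sign, the restriction $H^1(S,\mathcal H)\to H^1(\mathcal H\otimes\mo_x)$. Its cokernel embeds in
\[H^2(S,\mathcal H\otimes\km_x)=\Ext^2(F,F\otimes^L\km_x)=\Hom(F\otimes\km_x,F\otimes K_S)^{\vee},\]
which is zero by Lemma \ref{van}.

The dimension of $X_j$ is therefore $\beta^2+1+j(r-j)-rj$. Adjunction gives $c_1(X_j)=c_1(M)-j(c_1(\mathcal A_x)-c_1(\mathcal B_x))$. Now use (\ref{det}) and Lemma \ref{model}.
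\end{proof}

\begin{prop}\label{quot}
$X_j$ is nonempty if and only if $|\beta-jE|$ contains an integral curve. In that case $X_j$ is equivariantly isomorphic to a model of $\Sigma(\beta-jE,\chi-j)$ on $\wts$. Its support morphism $\pi_j$ satisfies $\iota_j\circ\pi_j=\pi\circ\rho$.
\end{prop}

\begin{proof}
Let $(F,Q)\in X_j$. The map $b^*B\to b^*A$ is injective, so $b^*F=Lb^*F$ is pure of dimension 1, and $Rb_*b^*F=F$. Define $G$ by
\begin{equation}\label{G}
0\to G\to b^*F\to Q\otimes\mo_E\to0.
\end{equation}
Then $G$ is pure of class $(\beta-jE,\chi-j)$. The middle and right terms of (\ref{G}) form flat families over $X_j$, hence so does $G$. We need three properties.

(a) Since $Rb_*\mo_E(E)=0$ and $Rb_*\mo_{\wts}(E)=\mo_S$, we have $b_*(G(E))=F$. The natural map $b_*G\to b_*(G(E))$ is the inclusion of $\ker(F\to Q)$ in $F$.

(b) The map $b^*b_*G\to G$ is surjective. Indeed, $G$ is a quotient of the kernel of $b^*A\to Q\otimes\mo_E$. Over a neighborhood of $x$ this kernel is $\mo(-E)^{\oplus j}\oplus\mo^{\oplus r-j}$, which is generated by sections relative to $b$.

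(c) If $I\subset G$ is set-theoretically supported on $E$, then $b_*I=0$. Indeed, $b_*I$ is a subsheaf of the pure sheaf $F$ and is supported at $x$.

Let $G'$ be the sheaf associated with another point $(F',Q')$, and let $\varphi:G\to G'$ be a map. By (a) it induces a map $F\to F'$, which agrees with $\varphi$ away from $E$ and sends $\ker(F\to Q)$ into $\ker(F'\to Q')$. If the induced map is zero, then the image of $\varphi$ is supported on $E$, and it vanishes by (b) and (c). If the induced map is nonzero, then it is an isomorphism by stability. Comparing lengths, we then get $(F,Q)=(F',Q')$.

So the sheaves $G$ are simple and pairwise non-isomorphic. We obtain an injective equivariant morphism $X_j\to\Sigma(\beta-jE,\chi-j)$. Both spaces are smooth of pure dimension $\beta^2-j^2+1$, by Lemmas \ref{trans} and \ref{simple}. Hence the morphism is an open embedding. The supports of $G$ and $F$ agree away from $E$, so $\iota_j\circ\pi_j=\pi\circ\rho$. If $X_j$ is nonempty, it is a model by the formula for $c_1(X_j)$, and $|\beta-jE|$ contains an integral curve by Lemma \ref{simple}.

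Conversely, let $C\in|\beta-jE|$ be integral. Then $C\neq E$ and $C\cdot E=j$. Take a line bundle $N$ on $C$ with $\chi(N)=\chi$. The sheaf $b_*N$ is torsion free of rank 1 on the integral curve $b(C)$, so it belongs to $M$. Its quotient $b_*(N|_{C\cap E})$ has length $j$ and is killed by $\km_x$. Thus $X_j$ is nonempty.
\end{proof}

\section{The blow-up equation.}

For variables $a_1,\ldots,a_r,b_1,\ldots,b_r$ and $0\leq j\leq r$, put
\begin{equation}\label{sj}
s_j:=\sum_{\substack{I\subset\{1,\ldots,r\}\\|I|=j}}\ \prod_{i\in I,\,m\notin I}\frac{\theta(a_i-a_m+z)}{\theta(a_i-a_m)}\ \prod_{i\in I}\prod_{l=1}^r\frac{\theta(a_i-b_l)}{\theta(a_i-b_l+z)}.
\end{equation}
The simple poles along $a_i=a_m$ cancel by symmetry. So $s_j$ is a power series at the origin, symmetric in each set of variables, and $s_0=1$.

\begin{lemma}\label{theta}
With $h:=\sum_ia_i-\sum_lb_l$, we have $\sum_{j=0}^r(-1)^j\theta(h+jz)\,s_j=0$.
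\end{lemma}

\begin{proof}
See Appendix A.
\end{proof}

Put $\eta_x:=c_1^T(\mo_{|\beta|}(1)\otimes\mo_S(\beta)|_x)\in\widehat H_T(|\beta|)$. Since $\Pic\wts=\Pic S\oplus\bz E$, we have
\begin{equation}\label{gcd}
k(\beta-jE)=\gcd(k(\beta),j).
\end{equation}
Therefore $e_{\wts}(\beta-jE,\chi)$ is defined for $\chi\in(\bz/k(\beta))^*$, and it is equal to $e_{\wts}(\beta-jE,\chi-j)$.

\begin{thm}\label{blow}
Let $x$ be as in Section 4, let $\beta\neq0$ be effective, and let $\chi\in(\bz/k(\beta))^*$. Then in $\widehat H_T(|\beta|)$ we have
\begin{equation}\label{beq}
\theta(\eta_x)\,e_S(\beta,\chi)=\sum_{j\geq1}(-1)^{j-1}\theta(\eta_x+jz)\,\iota_{j*}e_{\wts}(\beta-jE,\chi).
\end{equation}
\end{thm}

\begin{proof}
If $|\beta|$ has no integral member, then neither has $|\beta-jE|$, and both sides vanish. Otherwise choose $\chi$ and $L$ as in Lemma \ref{model}. Let $a_i$ and $b_l$ be the equivariant Chern roots of $\mathcal A_x$ and $\mathcal B_x$.

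The relative tangent bundle of $\rho$ is $\mathcal Hom(\mathcal R,\mathcal Q)$. By Lemma \ref{trans}, the normal bundle of $X_j$ is $\mathcal Hom(\rho^*\mathcal B_x,\mathcal Q)$, and the class of $X_j$ is its Euler class. Let $\xi$ and $\nu$ run over the Chern roots of these two bundles respectively. The push-forward of $\Ell^T(X_j)$ to $\mathrm{Gr}_j$ is then
\[\rho^*\Ell^T(M)\cdot\prod_{\xi}\xi\,\frac{\theta(\xi+z)}{\theta(\xi)}\cdot\prod_{\nu}\frac{\theta(\nu)}{\theta(\nu+z)}.\]
To push a class down along $\rho$, one substitutes $(a_i)_{i\in I}$ for the roots of $\mathcal Q$ and $(a_m)_{m\notin I}$ for those of $\mathcal R$, divides by $\prod(a_i-a_m)$, and sums over $I$. Hence
\[\rho_*\Ell^T(X_j)=\Ell^T(M)\cdot s_j.\]
By Proposition \ref{quot}, the push-forward of this class to $|\beta|$ is $\iota_{j*}e_{\wts}(\beta-jE,\chi)$. This includes the case where $X_j$ is empty. The same proposition shows that the terms of (\ref{beq}) with $j>r$ vanish.

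By (\ref{det}) we have $h=\pi^*\eta_x$. Multiply the identity of Lemma \ref{theta} by $\Ell^T(M)$ and apply $\pi_*$. The projection formula gives (\ref{beq}).
\end{proof}

\begin{rem}
Scale $z$ and all Chern roots to zero at the same rate. Then (\ref{beq}) becomes a relation among total Chern classes,
\[\sum_{j\geq0}(-1)^j(\eta+j)\,(\pi\rho)_*c(X_j)=0,\qquad X_0:=M.\]
For plane cubics, $M$ is the universal cubic. We may replace $X_1$ by the universal anticanonical curve of $\wts$, and $X_2$ by $\p^6$. The numbers $\int\eta\,c(X_j)$ are $117,120,21$, and the Euler numbers of $X_1,X_2$ are $32,7$. The degree of the relation reads $117-(120+32)+(21+2\cdot7)=0$.
\end{rem}

\section{$M(p,\chi)$ and $M(2p,\chi)$.}

The characters of $(\bz/k)^*$ correspond to the primitive Dirichlet characters whose conductor divides $k$. So we can write uniquely
\begin{equation}\label{four}
e_S(\beta,\chi)=\sum_{\psi}\psi(\chi)\,e_S^{\psi}(\beta),
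\end{equation}
where $\psi$ runs over the primitive Dirichlet characters, and $e^\psi_S(\beta)=0$ unless the conductor of $\psi$ divides $k(\beta)$. By Proposition \ref{well}, $e_S^\psi(\beta)=0$ for $\psi$ odd.

Fix a primitive character $\psi$ of conductor $f>1$. We call a $T$-fixed point of $S$ \emph{good} if the blow-up of $S$ at this point is a del Pezzo surface.

\begin{lemma}\label{step}
Let $\gamma$ be ample on $S$. Assume that there are two good points such that, on the blow-up $\wts$ at each of them, $e^\psi_{\wts}(f(\gamma-iE))=0$ for all $i\geq1$. Then $e^\psi_S(f\gamma)=0$.
\end{lemma}

\begin{proof}
Let $x,x'$ be the two points. Take the coefficient of $\psi$ in (\ref{beq}) with $\beta=f\gamma$. By (\ref{gcd}), only the terms with $f\mid j$ can contribute on the right hand side, and these vanish by assumption. Since $\theta(\eta_x)$ is $\eta_x$ times a unit, we get $\eta_x\,e^\psi_S(f\gamma)=0$. In the same way $\eta_{x'}\,e^\psi_S(f\gamma)=0$.

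The class $\eta_x-\eta_{x'}$ is the difference of the weights of $\mo_S(f\gamma)$ at $x$ and $x'$. It is a nonzero element of $\widehat H_T(\mathrm{pt})$, because the fixed points of $S$ correspond to distinct vertices of the polygon of an ample class. The module $\widehat H_T(|f\gamma|)$ is free over the domain $\widehat H_T(\mathrm{pt})$. Hence the lemma.
\end{proof}

For $n\geq1$ we define a surface $S_n$ and an ample class $\gamma_n$ with $\gamma_n^2=n$. On the Hirzebruch surface $\mathbb F_e$, let $\phi$ be the fiber class and $\sigma$ a section with $\sigma^2=-e$. For $m\geq1$ put
\begin{gather*}
(S_1,\gamma_1):=(\p^2,H),\qquad (S_{2m},\gamma_{2m}):=(\mathbb F_0,\sigma+m\phi),\\
(S_{2m+1},\gamma_{2m+1}):=(\mathbb F_1,\sigma+(m+1)\phi).
\end{gather*}

\begin{prop}\label{zero}
We have $e^\psi_{S_n}(f\gamma_n)=0$ for all $n\geq1$, and $e^\psi_{\p^2}(2fH)=0$.
\end{prop}

\begin{proof}
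All fixed points of $\p^2$ and of $\mathbb F_0$ are good, and so are the two fixed points of $\mathbb F_1$ outside $\sigma$. We check the assumption of Lemma \ref{step} at these points, by induction on $n$.

Let $n=1$. The members of $|f(H-E)|$ are sums of $f>1$ fibers of $\mathbb F_1$, so none is integral. For $i\geq2$ the class $f(H-iE)$ is not effective. Thus all the classes $e_{\wts}(f(H-iE),\chi)$ are zero.

Let $n\geq2$, and let $\Gamma\in|\phi-E|$ be the strict transform of the fiber through the blown-up point. It is a $(-1)$-curve, and
\[(\gamma_n-iE)\cdot\Gamma=1-i.\]
For $i\geq2$, an integral member of $|f(\gamma_n-iE)|$ would have to be $\Gamma$. This is impossible, because the class of $\Gamma$ is not divisible by $f$.

For $i=1$, the class $\gamma_n-E$ is pulled back from the surface obtained by contracting $\Gamma$. That surface is $\mathbb F_1$ if $S_n=\mathbb F_0$, and $\mathbb F_0$ if $S_n=\mathbb F_1$. The class has degree 1 on the fibers and self-intersection $n-1$, and these two numbers determine it. So it is $\gamma_{n-1}$ if $n\geq3$, and it is the pull-back of $H$ from $\p^2$ if $n=2$. Proposition \ref{well}(2) and the induction hypothesis give $e^\psi_{\wts}(f(\gamma_n-E))=0$. This proves the first statement.

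Finally take $\gamma=2H$ on $\p^2$. On the blow-up $\mathbb F_1$ we have $2H-E=\gamma_3$. The system $|f(2H-2E)|$ has no integral member, and $f(2H-iE)$ is not effective for $i\geq3$. So Lemma \ref{step} applies once more.
\end{proof}

\begin{thm}\label{cond}
For every $d\geq1$ and every $\chi$ prime to $d$,
\[\pi_*\Ell^T(M(d,\chi))=e^{\mathbf 1}_{\p^2}(dH)+\sum_\psi\psi(\chi)\,e^\psi_{\p^2}(dH).\]
Here $\mathbf 1$ is the trivial character, and the sum runs over the even primitive characters $\psi$ whose conductor $f$ satisfies $f\mid d$ and $1<f\leq d/3$.
\end{thm}

\begin{proof}
In (\ref{four}) only even characters with $f\mid d$ occur. By Proposition \ref{zero}, those with $f>1$ and $d\in\{f,2f\}$ do not occur.
\end{proof}

\begin{thm}\label{main}
Let $d$ be a prime, or twice a prime, or one of $8,9,12,16,18$. Then $\pi_*\Ell^T(M(d,\chi))$ and the complex elliptic genus of $M(d,\chi)$ are independent of $\chi$.
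\end{thm}

\begin{proof}
For these $d$, every divisor $f$ of $d$ with $1<f\leq d/3$ belongs to $\{2,3,4,6\}$. For such $f$ the group $(\bz/f)^*$ is generated by $-1$, so it has no nontrivial even character. The sum in Theorem \ref{cond} is therefore empty.

By Lemma \ref{model} we have $c_1(M(d,\chi))=3d\,\eta$. So the complex elliptic genus equals $\int_{|dH|}e^{3d\kappa\eta}\,\pi_*\Ell(M(d,\chi))$, and the second statement follows from the first.
\end{proof}

\begin{coro}\label{flop}
For $d$ as in Theorem \ref{main} and $\chi,\chi'$ prime to $d$, the class $[M(d,\chi)]-[M(d,\chi')]\in MU_*\otimes\mathbb Q$ lies in the ideal generated by differences of manifolds related by a classical flop.
\end{coro}

\begin{proof}
By \cite[Theorem 4.1]{tot}, this ideal is the kernel of the complex elliptic genus.
\end{proof}

\begin{rem}
By Hirzebruch--Riemann--Roch, each power of $q$ in Theorem \ref{main} gives equalities of holomorphic Euler characteristics on $M=M(d,\chi)$. For example, the coefficient of $q$ shows that
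\[\chi\big(M,(\Omega^i_M\otimes\Omega^1_M\oplus\Omega^{i+1}_M\otimes T_M)\otimes\pi^*\mo(n)\big)\]
is independent of $\chi$ for all integers $i$ and $n$. Proposition \ref{zero} also gives the analogue of Theorem \ref{main} for the classes $p\gamma_n$ on $\mathbb F_0$ and $\mathbb F_1$, for every prime $p$.
\end{rem}

\begin{rem}\label{limit}
The passage from $\gamma$ to $\gamma-E$ lowers the self-intersection but preserves the arithmetic genus. Our induction ends because a class of genus 0 eventually becomes a fiber class, and no proper multiple of a fiber class supports a simple sheaf. If $d/f\geq3$, then $(d/f)H$ has positive genus and this argument is not available. For $d=15$, the only coefficient which we cannot show to vanish is that of the quadratic character of conductor 5.
\end{rem}

\section*{Appendix}
\appendix
\section{Proof of Lemma \ref{theta}.}

The identity is known (see \cite{ns}). We derive it from the Frobenius determinant by the method of \cite{kn}. Put
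\[\Phi_\lambda(v):=\frac{\theta(\lambda+v)}{\theta(\lambda)\theta(v)},\qquad
C(a,b):=\frac{\prod_{i<m}\theta(a_i-a_m)\,\theta(b_m-b_i)}{\prod_{i,l}\theta(a_i-b_l)}.\]
The formula of Frobenius \cite{frob} states that
\begin{equation}\label{frob}
\det\big(\Phi_\lambda(a_i-b_l)\big)_{i,l}=\frac{\theta(\lambda+h)}{\theta(\lambda)}\,C(a,b).
\end{equation}
Replace $a_i$ by $a_i+z$ for all $i$ in a subset $I$. Then $h$ becomes $h+|I|z$, and $C(a,b)$ is multiplied by the term of (\ref{sj}) indexed by $I$. Since the determinant is linear in each row, (\ref{frob}) gives
\[\theta(\lambda)\det\big(\Phi_\lambda(a_i-b_l)-\Phi_\lambda(a_i-b_l+z)\big)_{i,l}
=C(a,b)\sum_{j=0}^r(-1)^j\theta(\lambda+h+jz)\,s_j.\]
Take $a$ and $b$ general, and let $\lambda\to0$. We have $\Phi_\lambda(v)=\lambda^{-1}+O(1)$, so the entries of the determinant stay bounded. The left hand side therefore tends to 0. Since $C(a,b)\neq0$, the lemma follows.\qed

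\end{document}
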